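\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Cyclic quintic fields with ideal classes of any order]
{A family of cyclic quintic fields with ideal classes of any given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every positive integer divides the class number of infinitely many
cyclic quintic fields, which settles the degree 5 case of a conjecture made by Uchida in 1974.
The fields are explicit, and we give fundamental units for almost all of them.
\end{abstract}
\maketitle

Our main result concerns Emma Lehmer's quintic polynomial at certain non-integral
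values of its parameter.

\begin{theorem}\label{main}
For an integer $s\ge 2$, put $n=s-1-1/s$ and let $K_s$ be the splitting field of
\begin{multline*}
P_n(t)=t^5+n^2t^4-(2n^3+6n^2+10n+10)t^3\\
+(n^4+5n^3+11n^2+15n+5)t^2+(n^3+4n^2+10n+10)t+1.
\end{multline*}
There is an effectively computable absolute constant $s_0$ with the following property.
If $a$ and $m$ are positive integers and $s=a^m\ge s_0$, then $K_s$ is a real cyclic
quintic field whose class group contains $(\Z/m\Z)^4$.
In particular, for every $m$ there are infinitely many cyclic quintic fields with
class number divisible by $m^4$.
\end{theorem}

The same fields carry an explicit unit $\epsilon(s)$, a value of the modular function in
Equation (\ref{eps}) below.

\begin{theorem}\label{second}
Fix $m\ge1$. For a set of positive integers $a$ of density $1$, the unit group of
$K_{a^m}$ is generated by $-1$ and the conjugates of $\epsilon(a^m)$.
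For large $X$, there are $\gg_m X^{1/(8m)}/\log X$ distinct fields $K_{a^m}$ of
conductor $f\le X$ that have these fundamental units, have $(\Z/m\Z)^4$ in their class groups,
and have class number $\gg_m f^2/\log^8 f$.
\end{theorem}

Yamamoto \cite{Yam} and Weinberger \cite{Wei} showed that every $m$ divides the class number
of infinitely many real quadratic fields. Uchida \cite{Uch} did the same for cyclic cubic fields,
and he conjectured in the introduction to that paper that such divisibility occurs
for (abelian) fields of any fixed degree. Without the abelian condition this was proved by
Azuhata and Ichimura \cite{AI} and by Nakano \cite{Nak1}. For abelian fields, as far as we know, the conjecture had
not been proved in any prime degree larger than 3. In degree 5, genus theory covers the powers of 5,
and Nakano \cite{Nak2} used Lehmer's polynomial to find infinitely many cyclic fields of even class number.
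We do not settle the prime degrees $7$ and above; see Section \ref{beyond}.

When $n$ is an integer, the roots of $P_n$ are units \cite{Leh}, \cite{SW}. Darmon \cite{Dar} and
Lecacheux \cite{Lec} explained this by means of the covering $X_1(25)\to X_0(25)$.
Balady and Washington \cite{BW} obtain their cyclic quartic units from a special curve in a parameter space,
and here too everything comes from one special curve. We replace $X_0(25)$ by its double cover $n=s-1-1/s$.
The cusp $n=\infty$ then separates into two rational points, and the supply of modular units doubles.
Half of them account for the units of $K_s$, so the other half must produce ideal classes.
The use of two independent relations for this purpose goes back to \cite{Yam} and \cite{Uch};
for geometric formulations, see \cite{GL} and \cite{BG}.

\section{The modular units}

Let $q=e^{2\pi i\tau}$. For $0<g<25$, let
$$
E_g=q^{\frac{25}{12}-\frac{g(25-g)}{50}}\prod_{\substack{k\ge1\\ k\equiv\pm g\ (25)}}(1-q^k).
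$$
Since $E_g=E_{25-g}$, we read subscripts modulo 25 and up to sign. Suppose that
$F=\prod_{g=1}^{12}E_g^{e_g}$, with $\sum e_g=0$ and $\sum g^2e_g\equiv0\pmod{25}$.
We need the following facts (\cite[Corollaries 2 and 3, Lemma 2]{Yang1}, restated in \cite[Section 2.2]{Yang2}).
\begin{enumerate}
\item[(i)] $F$ is a modular function for $\Gamma_1(25)$ whose zeros and poles are at cusps.
\item[(ii)] If $\gamma\in\Gamma_0(25)$ has upper left entry $b$, then $F\circ\gamma=\pm\prod E_{bg}^{e_g}$.
For $\gamma=\left(\begin{smallmatrix}6&1\\125&21\end{smallmatrix}\right)$, the sign works out to
$(-1)^{e_1+e_3+e_6+e_8+e_9+e_{11}}$.
\item[(iii)] The order of $F$ at the cusp $b/c$, with $\gcd(b,c)=1$, is $\frac d2\sum e_gB_2(bg/d)$,
where $d=\gcd(c,25)$ and $B_2(y)=\{y\}^2-\{y\}+1/6$.
\end{enumerate}

Let $\sigma$ and $\iota$ be the automorphisms of the function field of $X_1(25)$ given by
matrices in $\Gamma_0(25)$ with upper left entries 6 and 7. They commute and have orders 5 and 2.
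In the following table, $\sigma$ moves the subscripts $g$ cyclically to the right within each block,
and $\iota$ interchanges the two blocks, entry by entry.
$$
\begin{array}{c|ccccc|ccccc}
g&1&6&11&9&4&7&8&2&12&3\\ \hline
g(25-g)&24&114&154&144&84&126&136&46&156&66
\end{array}
$$
Let $e=(e_g)$ be an integer vector indexed by these ten subscripts, with sum 0 on each block. Then
\begin{equation}\label{ue}
u_e=\prod E_g^{e_g}=q^{\nu(e)}\prod_{5\nmid k}(1-q^k)^{e_k},\qquad
\nu(e)=-\frac1{50}\sum g(25-g)e_g.
\end{equation}
Call $e$ \emph{admissible} if $\nu(e)\in\Z$. Since $g(25-g)$ is even, this is equivalent to
$\sum g^2e_g\equiv0\pmod{25}$. In that case (ii) gives $\prod_{j=0}^4\sigma^ju_e=\pm1$, so for exactly one of
$u=\pm u_e$ we have $\prod_j\sigma^ju=1$. Let $\Lambda$ be the group of these functions $u$.
It is free of rank 8 over $\Z$ and stable under $\sigma$ and $\iota$. It is a module over $\Z[\zeta]$,
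where $\zeta$ is a primitive fifth root of unity acting as $\sigma$. We write the action as $u\mapsto u^\alpha$.

For $u\in\Lambda$, let $\nu(u)$ be its order in $q$, and let
$$
\delta(u)=\bigl(\nu(\iota\sigma^ju)\bigr)_{0\le j\le4}.
$$
This vector has sum 0. We identify an integer vector $(c_j)$ of sum 0 with
$\sum c_j\zeta^{-j}$. Then $\delta$ becomes a $\Z[\zeta]$-linear map from $\Lambda$ to the ideal $(1-\zeta)$.

Equation (\ref{ue}) shows that, with the appropriate sign,
\begin{equation}\label{eps}
\epsilon=\pm\frac{E_4\,E_8^3\,E_9\,E_{11}\,E_{12}^4}{E_1^3\,E_2^4\,E_3^2\,E_7}
\end{equation}
lies in $\Lambda$, and that
\begin{equation}\label{epsorders}
\bigl(\nu(\sigma^j\epsilon)\bigr)_j=(-18,14,-3,3,4),\qquad \delta(\epsilon)=(0,0,0,0,0).
\end{equation}

\begin{lemma}\label{basis}
There is $\theta\in\Lambda$ with $\delta(\theta)=(1,-1,0,0,0)$. The kernel $\Lambda_0$ of $\delta$ is
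generated over $\Z[\zeta]$ by $\epsilon$, and $\{\epsilon,\theta\}$ is a $\Z[\zeta]$-basis of $\Lambda$.
\end{lemma}
\begin{proof}
Let $w=\pm E_4E_6/E_1^2\in\Lambda$. From the table,
$$
\delta(w)=(1,2,-4,4,-3),\qquad \delta(\iota w)=(-3,1,1,1,0).
$$
These elements of $\Z[\zeta]$ have norms $5\cdot11$ and $5\cdot41$, so they generate $(1-\zeta)$.
Hence $\theta$ exists, $\delta(\theta)$ generates the image of $\delta$, and $\Lambda_0$ is free
of rank 1 over the principal ideal domain $\Z[\zeta]$.

Write $\epsilon=u^\alpha$, where $u$ generates $\Lambda_0$. The exponents of $\epsilon$ on the two blocks are
$(-3,0,1,1,1)$ and $(-1,3,-4,4,-2)$. The map $(c_j)\mapsto\sum c_j\zeta^j$ takes these to elements of
norms $5\cdot41$ and $5\cdot11$. Both are multiples of $\alpha(1-\zeta)$, since the exponents of $u$
have sum 0 on each block. Therefore $\alpha$ is a unit.
\end{proof}

\section{The polynomials}

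Let
\begin{equation}\label{r}
r=\frac{E_5}{E_{10}}=q\prod_{k\ge1}(1-q^{5k})^{\left(\frac k5\right)}.
\end{equation}
This is the Rogers--Ramanujan continued fraction evaluated at $5\tau$. We use two classical facts about it
(see \cite{Duke}). First, the continued fraction generates the function field of $X(5)$.
The substitution $\tau\mapsto5\tau$ conjugates $\Gamma(5)$ to $\Gamma_0(25)\cap\Gamma_1(5)$, so the
fixed field of $\sigma$ is $\C(r)$. Second,
$$
n:=\frac1r-1-r=\frac{\eta(\tau)}{\eta(25\tau)}=q^{-1}-1-q+O(q^4)
$$
is a function on $X_0(25)$. By (ii) we have $\iota r=\pm1/r$, and since $\iota n=n$ we must have
$$
\iota r=-1/r.
$$

Let $B$ be the ring generated by $r$, $1/r$, and $\Lambda$, and let $L$ be its field of fractions.
The ring $B$ is finitely generated, is stable under $\sigma$ and $\iota$, and is contained in $\Z((q))=\Z((r))$.
Each $u\in\Lambda$ has the form
\begin{equation}\label{series}
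u=\pm r^{\nu(u)}(1+c_1r+c_2r^2+\cdots),\qquad c_i\in\Z.
\end{equation}

\begin{lemma}\label{invariants}
The subring of $B$ fixed by $\sigma$ is $\Z[r,1/r]$. Hence $B$ is integral over $\Z[r,1/r]$,
and $[L:\Q(r)]=5$. Every $u\ne1$ in $\Lambda$ generates $L$ over $\Q(r)$.
\end{lemma}
\begin{proof}
If $d=1$ or $5$, then $B_2(bg/d)$ is constant as $g$ runs through a block. By (iii),
the zeros and poles of elements of $\Lambda$ are therefore at cusps $b/c$ with $25\mid c$. These cusps are
$\Gamma_0(25)$-equivalent to $\infty$, so $r$ takes the value $0$ or $\infty$ there.
Thus an element of $B$ fixed by $\sigma$ lies in $\C[r,1/r]\cap\Z((r))=\Z[r,1/r]$.
For the last statement, note that $\sigma u=u$ implies $u^5=1$, hence $u=1$.
\end{proof}

The next lemma is the link with Lehmer's polynomial found in \cite{Dar} and \cite{Lec}.
We verify it in our normalization.

\begin{lemma}\label{lehmer}
Let $x=E_2E_{11}/(E_1E_7)$. Then $\prod_{j=0}^4(t-\sigma^jx)=P_n(t)$.
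\end{lemma}
\begin{proof}
By (ii),
\begin{align*}
x&=E_2E_{11}/(E_1E_7)=q^{-1}(1+q+O(q^7)),\\
\sigma x&=E_9E_{12}/(E_6E_8)=q^{-1}(1+O(q^6)),\\
\sigma^2x&=-E_3E_4/(E_2E_{11})=-q(1+q^2+O(q^3)),\\
\sigma^3x&=-E_1E_7/(E_9E_{12})=-q^3(1-q+O(q^7)),\\
\sigma^4x&=-E_6E_8/(E_3E_4)=-q^{-2}(1+q^3+q^4+O(q^7)).
\end{align*}
The product is $-1$, so $-x\in\Lambda$. Since $\iota$ preserves $\Lambda$ and fixes the exponent vector of $x$,
it fixes $x$. The coefficients of $\prod(t-\sigma^jx)$ are therefore elements of $\Z[r,1/r]$ fixed by
$r\mapsto-1/r$, that is, polynomials in $n$. Such a polynomial is determined by its $q$-expansion up to $O(q)$.
To this precision, the coefficients of $t^4,t^3,t^2,t$ are
\begin{gather*}
q^{-2}-2q^{-1}-1,\qquad -2q^{-3}+2q^{-1}-4,\\
q^{-4}+q^{-3}-2q^{-2}+q^{-1}-1,\qquad q^{-3}+q^{-2}+2q^{-1}+1,
\end{gather*}
and these agree with the coefficients of $P_n(t)$.
\end{proof}

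We also need to know that our functions have no unexpected roots in $L$.
The argument is of the kind used by Kubert and Lang \cite[Chapter 4]{KL}.

\begin{lemma}\label{saturated}
Let $\ell$ be prime, $u\in\Lambda$, and $j\in\Z$. If one of $\pm r^ju$ is an $\ell$th power in $L$,
then $u\in\Lambda^\ell$.
\end{lemma}
\begin{proof}
Write $u=\pm u_e$ and $y^\ell=\pm r^ju$ with $y\in L$. The ring $\Z((q))$ is integrally closed,
being a localization of the unique factorization domain $\Z[[q]]$, and its field of fractions contains $L$.
So $y\in\Z((q))$. The leading coefficient of $y$ is $\pm1$, so $y=\pm q^c\prod(1-q^k)^{c_k}$ with
uniquely determined integers $c$ and $c_k$. Compare this with (\ref{ue}) and (\ref{r}).
The exponent of $1-q^5$ gives $\ell\mid j$. The exponents with $5\nmid k$ give $\ell\mid e_g$ for all $g$.
The power of $q$ then gives $\ell\mid\nu(e)$. Hence $e/\ell$ is admissible, and $u\in\Lambda^\ell$.
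\end{proof}

\section{A family of fields}

We now set $r=1/s$. In this section and the next, ``$s$ is large'' means that the integer $s$
exceeds an effectively computable bound. If $y\in\Q((r))$ is algebraic over $\Q(r)$, its Laurent
series converges at $r=1/s$ for large $s$. We denote the sum, which is a real number, by $y(s)$.

The following consequence of Runge's method is known (see \cite{Deb} for much more general results),
but the proof is short.

\begin{lemma}\label{runge}
Let $y\in\Q((r))$ have degree $d$ over $\Q(r)$. Then $y(s)$ has degree $d$ over $\Q$ when $s$ is large in terms of $y$.
\end{lemma}
\begin{proof}
We may assume $d\ge2$. After multiplying $y$ by a nonzero element of $\Z[1/r]$, we may assume that its monic minimal polynomial has
coefficients in $\Z[1/r]$. Then $y(s)$ is an algebraic integer of degree at most $d$. Choose an integer $c\ge1$ such that, for
$0\le i<d$, the series $y^i$ has order at least $-c$ and all conjugates of $y(s)^i$ are $O(s^c)$. Let $N=dc$.

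The series $\sum_{i<d}\sum_{0\le k\le N}b_{ik}r^{-k}y^i$, with $b_{ik}\in\Q$, form a vector space of dimension $d(N+1)$,
and all have order at least $-N-c$. So there is a nonzero such series $\Phi$, with $b_{ik}\in\Z$,
of order at least $(d-1)N-c$. For large $s$, the number $\Phi(s)$ is a nonzero algebraic integer in $\Q(y(s))$.
It is $O(s^{c-(d-1)N})$, and its conjugates are $O(s^{N+c})$. If $y(s)$ has degree less than $d$, the norm of $\Phi(s)$ is
$$
O\bigl(s^{c-(d-1)N+(d-2)(N+c)}\bigr)=O(s^{-c}).
$$
This norm is a nonzero integer, so $s$ is bounded.
\end{proof}

Since $B$ is finitely generated, $y\mapsto y(s)$ is a ring homomorphism $\phi:B\to\mathbb R$ for all large $s$.
We recall a standard fact \cite[Chapter V, \S2, no.~2]{Bou}: if a finite group acts on a ring, then two
homomorphisms from the ring to a field that agree on the invariants differ by an element of the group.
By Lemma \ref{invariants}, it follows that
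\begin{equation}\label{transitive}
\parbox{0.8\textwidth}{two homomorphisms from $B$ to a field that agree on $r$ differ by a power of $\sigma$.}
\end{equation}

\begin{lemma}\label{galois}
Let $s$ be large. Then $K_s$ is the field generated by $\phi(B)$, and it is real and cyclic of degree $5$.
Its Galois group has a generator, again called $\sigma$, such that $\sigma(y(s))=(\sigma y)(s)$ for $y\in B$.
\end{lemma}
\begin{proof}
Let $K$ be the number field generated by $\phi(B)$. If $\kappa:K\to\C$ is an embedding, then $\kappa\phi=\phi\sigma^j$ for some $j$,
by (\ref{transitive}). So $K/\Q$ is Galois of degree at most 5. By Lemmas \ref{invariants}, \ref{lehmer}, and \ref{runge},
$x(s)\in K$ is a root of $P_n(t)$ of degree 5. Therefore $K=K_s$, and each of the five maps $\phi\sigma^j$
comes from an automorphism of $K$.
\end{proof}

\begin{lemma}\label{factor}
Let $s$ be large. Every prime $p\mid s$ splits completely in $K_s$, and we can choose a prime $\mathfrak p$ above each such $p$
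so that $\mathfrak s=\prod\mathfrak p^{v_p(s)}$ satisfies
$$
(u(s))=\prod_{j=0}^4(\sigma^{-j}\mathfrak s)^{\delta(u)_j}\qquad\text{for all }u\in\Lambda.
$$
In particular, $\epsilon(s)$ is a unit and $(\theta(s))=\mathfrak s/\sigma^{-1}\mathfrak s$.
The map $u\mapsto u(s)$ is injective on $\Lambda$.
\end{lemma}
\begin{proof}
Both $u(s)$ and $1/u(s)$ are integral over $\Z[1/s]$, so only primes dividing $s$ occur in $(u(s))$.

Let $p\mid s$. Every series in $\Z((r))$ converges $p$-adically at $r=-s$. Define $\psi:B\to\Q_p$ by
applying $\iota$ and then substituting $r=-s$. Since $\iota r=-1/r$, we have $\psi(r)=1/s$.
By (\ref{transitive}) and Lemma \ref{galois}, $\psi$ is $\phi$ followed by an embedding of $K_s$ into $\overline{\Q}_p$.
The image lies in $\Q_p$, so $p$ splits completely. Let $\mathfrak p$ correspond to this embedding.
Equation (\ref{series}), applied to $\iota\sigma^ju$, gives
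$$
v_{\sigma^{-j}\mathfrak p}(u(s))=v_{\mathfrak p}((\sigma^ju)(s))=v_p(s)\,\nu(\iota\sigma^ju),
$$
which is the stated factorization.

The kernel of $u\mapsto u(s)$ is a $\Z[\zeta]$-submodule of $\Lambda$, and the factorization shows that it lies in $\Lambda_0$.
If it is nontrivial, it contains $\epsilon^k$ for some integer $k\ge1$, so $|\epsilon(s)|=1$.
But $|\epsilon(s)|\sim s^{18}$, by (\ref{epsorders}).
\end{proof}

\section{The class group}

The main point is that specialization creates no new $\ell$th powers. We need this uniformly in $\ell$,
so that $s_0$ does not depend on $m$. Let $\hgt$ denote the absolute logarithmic height.

\begin{proposition}\label{powers}
There is an effectively computable $s_0$ such that the following holds for every prime $\ell$.
If $s\ge s_0$ is the $\ell$th power of an integer, and $u\in\Lambda$ is such that one of $\pm u(s)$ is an $\ell$th power in $K_s$,
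then $u\in\Lambda^\ell$.
\end{proposition}
\begin{proof}
Fix a $\Z$-basis $u_1,\dots,u_8$ of $\Lambda$, and let $\rho_i=|u_i(s)|s^{\nu(u_i)}$.
Each $u_i$ has the form (\ref{series}) and is a root of a fixed monic polynomial over $\Z[r,1/r]$.
Hence there is an effective absolute constant $C$ such that, for large $s$,
$$
|\log\rho_i|\le C/s,\qquad \hgt(\rho_i)\le C\log s.
$$

Let $W$ be the group of $u\in\Lambda$ such that one of $\pm u(s)$ is an $\ell$th power in $K_s$. It contains $\Lambda^\ell$.
Suppose that it is strictly larger. Then $[\Lambda:W]\le\ell^7$, so by Minkowski's theorem $W$ contains an element
$$
u=u_1^{k_1}\cdots u_8^{k_8}\ne1,\qquad |k_i|\le\ell^{7/8}.
$$
Note that $u\notin\Lambda^\ell$. Since $s$ is an $\ell$th power, the positive real number
$$
\rho=\bigl(|u(s)|s^{\nu(u)}\bigr)^{1/\ell}=\prod\rho_i^{k_i/\ell}
$$
lies in $K_s$. If $\rho=1$, then $u(s)$ is a rational number of norm 1, so $u(s)=1$, contrary to Lemma \ref{factor}.
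Thus $\rho\ne1$.

Suppose first that $\ell>(80C)^8$. Then
$$
|\log\rho|\le \frac{8C\ell^{-1/8}}{s}\le\frac1{10s},\qquad \hgt(\rho)\le8C\ell^{-1/8}\log s\le\frac{\log s}{10}.
$$
Liouville's inequality in the quintic field $K_s$ yields
$$
\frac1s\ge|\rho-1|\ge e^{-5\hgt(\rho-1)}\ge2^{-5}e^{-5\hgt(\rho)}\ge\frac1{32\sqrt s},
$$
which is false for $s>1024$.

Now suppose that $\ell\le(80C)^8$. Then $(\ell,u)$ belongs to a finite list that does not depend on $s$.
Let $y\in1+r\Q[[r]]$ be the $\ell$th root of the power series $\pm r^{-\nu(u)}u=1+c_1r+\cdots$, so that $y(s)=\rho$.
The field $\Q(r,y)$ contains $\Q(r,u)=L$, and $y\notin L$ by Lemma \ref{saturated}.
So $y$ has degree greater than 5 over $\Q(r)$. By Lemma \ref{runge}, $\rho$ has degree greater than 5 when $s$ is large.
This contradicts $\rho\in K_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s_0$ large enough for Lemmas \ref{galois} and \ref{factor} and Proposition \ref{powers}, and let $s=a^m\ge s_0$.
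We claim that, for $k\mid m$, $u\in\Lambda$, and $\gamma\in K_s$,
\begin{equation}\label{inj}
u(s)=\pm\gamma^k\quad\Longrightarrow\quad u\in\Lambda^k.
\end{equation}
Indeed, if $\ell$ is a prime dividing $k$, then $u=v^\ell$ with $v\in\Lambda$, by Proposition \ref{powers}.
Since $K_s$ is real, $v(s)=\pm\gamma^{k/\ell}$, and the claim follows by induction on $k$.

Let $U\simeq\Z^4$ be the unit group of $K_s$ modulo $\pm1$. By (\ref{inj}), specialization gives an injection
$\Lambda_0/\Lambda_0^m\to U/U^m$. Both groups have order $m^4$, so it is a bijection.
Thus every unit of $K_s$ is $\pm\epsilon(s)^\beta$ times an $m$th power, for some $\beta\in\Z[\zeta]$.

In Lemma \ref{factor} we have $\mathfrak s=\mathfrak a^m$, where $\mathfrak a=\prod\mathfrak p^{v_p(a)}$.
Let $\mathfrak c=\mathfrak a/\sigma^{-1}\mathfrak a$. Then $\mathfrak c^m=(\theta(s))$. The ideal $\mathfrak c$ has norm 1,
so $\mathfrak c^\alpha$ is defined for $\alpha\in\Z[\zeta]$. Suppose that $\mathfrak c^\alpha$ is principal.
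Then $\theta(s)^\alpha$ is a unit times an $m$th power, so
$$
\theta(s)^\alpha\epsilon(s)^{-\beta}=\pm\gamma^m
$$
for some $\beta\in\Z[\zeta]$ and $\gamma\in K_s$. By (\ref{inj}), $\theta^\alpha\epsilon^{-\beta}\in\Lambda^m$,
and Lemma \ref{basis} gives $m\mid\alpha$. Therefore the class of $\mathfrak c$ generates a Galois submodule of the class group
isomorphic to
$$
\Z[\zeta]/m\Z[\zeta]\simeq(\Z/m\Z)^4.
$$

Finally, given finitely many cyclic quintic fields, choose for each one a prime that does not split in it,
and let $a$ be a large multiple of these primes. They all split in $K_{a^m}$, so this field is a new one.
\end{proof}

\begin{corollary}\label{degree}
Let $d$ be a multiple of $5$. Every positive integer $m$ divides the class number of infinitely many real abelian fields of degree $d$.
\end{corollary}
\begin{proof}
Fix a real abelian field $k$ of degree $d/5$. Let $K$ be one of the infinitely many cyclic quintic fields
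that are not contained in $k$ and have an ideal class of order $md$. Then $Kk$ has degree $d$. The kernel of the map from the class
group of $K$ to that of $Kk$ is killed by $d/5$, so the image of this class has order divisible by $m$.
Each $Kk$ arises from only finitely many $K$.
\end{proof}

\section{The discriminant}

Let $Q(n)=n^4+5n^3+15n^2+25n+25$. When $n=s-1-1/s$, we have $s^4Q(n)=G(s)$, where
$$
G(s)=s^8+s^7+2s^6+3s^5+5s^4-3s^3+2s^2-s+1=\frac{s^{10}-11s^5-1}{s^2-s-1}.
$$

\begin{proposition}\label{conductor}
Let $s\ge s_0$. The discriminant of $K_s$ is $f_s^4$, where the conductor $f_s$ is
$$
f_s=5^b\prod_{\substack{p\equiv1\ (5)\\ 5\,\nmid\, v_p(G(s))}}p,
$$
with $b=2$ if $s\equiv3\pmod5$ and $b=0$ otherwise.
\end{proposition}
\begin{proof}
For an integer $n'$, Jeannin \cite{Jea} showed that the splitting field of $P_{n'}$ has conductor $5^b\prod p$, where $p$ runs over
the primes $p\equiv1\pmod5$ with $5\nmid v_p(Q(n'))$, and $b$ is $2$ or $0$ according as $5\mid n'$ or not (see also \cite[Section 1]{SpW}).

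The conductor of a cyclic quintic field is determined by the set of ramified primes. If $p\mid s$, then $p$ splits in $K_s$
and $p\nmid G(s)$, in agreement with the formula. If $p\nmid s$, then $n\in\Z_p$. Choose an integer $n'$ that is $p$-adically
close to $n$. Then $v_p(Q(n'))=v_p(G(s))$, and by Krasner's lemma $P_n$ and $P_{n'}$ have the same splitting field over $\Q_p$.
So Jeannin's formula decides whether $p$ ramifies in $K_s$. For $p=5$, note that $n\equiv0$ exactly when $s\equiv3\pmod5$.
\end{proof}

It is not known that $G(a^m)$ is squarefree infinitely often, but the following is enough for us.
The argument for (b) follows Dvornicich and Zannier \cite{DZ}.

\begin{lemma}\label{largeconductor}
Fix $m\ge1$, and consider integers $a$ with $a^m\ge s_0$.
\begin{enumerate}
\item[(a)] The upper density of the set of $a$ with $f_{a^m}<a^\lambda$ tends to $0$ as $\lambda\to0^+$.
\item[(b)] Let $S$ be a set of positive integers with $O(A^{1/2})$ elements up to $A$. For large $A$, the integers $a\le A$ not in $S$
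give $\gg_m A/\log A$ distinct fields $K_{a^m}$ with $f_{a^m}>A/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $G(t^m)$ has no repeated roots. Let $\mathcal P$ be the set of primes that split completely in the splitting field of
$(t^5-1)G(t^m)$ and do not divide the discriminant of $G(t^m)$. It has density $c>0$. For $p\in\mathcal P$, fix a root of
$G(t^m)$ mod $p$. Exactly $p-1$ of its lifts mod $p^2$ have $v_p(G(a^m))=1$. Call $p$ \emph{good} for $a$ if $a$ lies in
one of these classes. In that case $p\mid f_{a^m}$.

(a) Let $0<\lambda<1/10$. For $a\le A$, count the primes $p\in\mathcal P$ with $A^\lambda<p\le A^{1/10}$ that are good for $a$.
By the Chinese remainder theorem, this count has mean $\mu+o(1)$ and variance at most $\mu+o(1)$ as $A\to\infty$, where
$$
\mu=\lim_{A\to\infty}\sum_p\frac{p-1}{p^2}=c\log\frac1{10\lambda}.
$$
If $f_{a^m}<a^\lambda$, the count is 0. By Chebyshev's inequality, this happens for a proportion at most $1/\mu+o(1)$ of the $a\le A$.

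(b) Let $p\in\mathcal P$ with $A/8<p\le A/4$. The interval $(A/2,A]$ contains two lifts $a,a+p$ of the chosen root,
and $p$ is good for at least one of them. There are $\gg_m A/\log A$ such primes. Since $f_{a^m}\ll A^{8m}$, only $O_m(1)$ of them ramify
in any one of the fields $K_{a^m}$ with $a\le A$. So $\gg_m A/\log A$ distinct fields are ramified at one of these primes,
and only $O(A^{1/2})$ of those fields come from $S$.
\end{proof}

\section{Fundamental units}

Since $\delta(\epsilon)=0$, the coefficients of $\prod_j(t-\sigma^j\epsilon)$ have no pole at $r=\infty$.
Thus $\epsilon(s)$ is a root of a monic quintic polynomial with coefficients in $\Z[s]$ and constant term $-1$.
As in \cite{BW}, we bound the index of the group generated by the roots by comparing regulators.
Hilbert's irreducibility theorem then removes the remaining possibilities for almost all $a$.

\begin{proposition}\label{units}
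Fix $m\ge1$ and $\lambda>0$. There is a set $S$, with $O(A^{1/2})$ elements up to $A$, such that
$-1$ and the conjugates of $\epsilon(a^m)$ generate the units of $K_{a^m}$ whenever $a\notin S$ and $f_{a^m}\ge a^\lambda$.
\end{proposition}
\begin{proof}
Let $s=a^m$, where we may assume that $a$ is large, and let $R$ be the regulator of $K_s$. A unit $\xi\ne\pm1$ generates $K_s$, so
$$
f_s^4\le|\mathrm{disc}(\xi)|\le\bigl(2\max_j|\sigma^j\xi|\bigr)^{20}.
$$
Every nonzero vector of the logarithmic unit lattice therefore has length $\gg\log f_s$, and Minkowski's theorem gives $R\gg\log^4f_s$.
The conjugates of $\epsilon(s)$ generate a subgroup of rank 4, by Lemma \ref{factor}, and its regulator $R'$ satisfies
\begin{equation}\label{reg}
R\le R'\ll\log^4s
\end{equation}
by (\ref{epsorders}). Hence the index $R'/R$ is bounded in terms of $m$ and $\lambda$.

If a prime $\ell$ divides the index, then one of $\pm u(s)$ is an $\ell$th power in $K_s$ for some $u\in\Lambda_0$ not in $\Lambda_0^\ell$.
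Taking $u$ from a fixed set of representatives mod $\Lambda_0^\ell$, we have finitely many choices of $\ell$, $u$, and the sign. Fix one,
and write $u'=\pm u$ for the function with that sign. By Lemma \ref{basis}, $u\notin\Lambda^\ell$.

Put $r=z^m$, so that $L(z)\subset\Q((z))$. The elements $1,z,\dots,z^{m-1}$ are linearly independent over $\Q((r))$.
So they form a basis of $L(z)/L$, and $L(z)=\Q(z,u)$ has degree 5 over $\Q(z)$.
Suppose that $y^\ell=u'$ with $y\in L(z)$. The binomial series shows that $y\in z^i\Q((r))$ for some $i$ with $0\le i<m$,
and hence that $y\in z^iL$. Then $z^{-i\ell}u'$ is an $\ell$th power in $L$, and $z^{-i\ell}$, being in $L$, is a power of $r$.
This contradicts Lemma \ref{saturated}.

Since $\ell$ is prime, $Y^\ell-u'$ is therefore irreducible over $L(z)$, and
$$
\prod_{j=0}^4(Y^\ell-\sigma^ju')\in\Z[z,1/z][Y]
$$
is irreducible over $\Q(z)$. By Hilbert's irreducibility theorem \cite[Section 9.7]{Ser}, it remains irreducible at $z=1/a$ for all but
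$O(A^{1/2})$ positive integers $a\le A$. For the non-exceptional $a$ it has no root in $K_s$, because its degree is $5\ell>5$.
So $u'(s)$ is not an $\ell$th power in $K_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first statement follows from Proposition \ref{units} and Lemma \ref{largeconductor}(a) on letting $\lambda\to0$.

For the second, let $S$ be the set in Proposition \ref{units} for $\lambda=1/2$. Choose $A\asymp X^{1/(8m)}$ so that
$f_{a^m}\le X$ for $a\le A$. Lemma \ref{largeconductor}(b) gives $\gg_m X^{1/(8m)}/\log X$ distinct fields $K_s$, with $s=a^m\ge s_0$,
$a\notin S$, and $f_s>A/8\ge a^{1/2}$. Proposition \ref{units} and Theorem \ref{main} apply to all of them.
If $h$ is the class number of $K_s$ and $\chi$ is a quintic character attached to $K_s$, then
$$
\frac{16hR}{f_s^2}=\prod_{j=1}^4L(1,\chi^j)\gg\frac1{\log^4f_s},
$$
by the classical bound $|L(1,\chi^j)|\gg1/\log f_s$ for non-real characters. By (\ref{reg}), $R\ll\log^4s\ll_m\log^4f_s$.
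Therefore $h\gg_m f_s^2/\log^8f_s$.
\end{proof}

Since $f_s^2$ is the square root of the discriminant, these class numbers are as large as possible, apart from powers of $\log f_s$.

\section{Beyond quintics}\label{beyond}

Corollary \ref{degree}, together with the same argument applied to the quadratic and cubic results, proves Uchida's conjecture for every
degree that is divisible by 2, 3, or 5. The other degrees remain open.

Our proof rests on a cyclic cover of the projective line over $\Q$ with two fibers of rational points whose differences are
torsion in the Jacobian. Here these are the ten cusps of $X_1(25)$ above $r=0$ and $r=\infty$.
The curves between $X_1(N)$ and $X_0(N)$ supply no such cover of prime degree $p\ge7$: the curve $X_0(N)$ has genus 0 only for
$N\le10$ and $N=12,13,16,18,25$, and in these cases the order of $(\Z/N\Z)^\times$ has no prime factor larger than 5.
We do not know whether a cover of degree 7 can be found in some other way.

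\end{document}
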